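\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}

\title[A counting proof of Yu's theorem]{A counting proof of Yu's theorem on sums of integers with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han Yu proved that $x+y=z$ has $O(N^\varepsilon)$ solutions up to $N$ in integers written with the digits $0,1$ in three pairwise multiplicatively independent bases, provided the three dimensions sum to less than $1$. We give a short self-contained proof of this theorem and of the uniform slicing theorem behind it. The proof is an induction on the exponent of a finite sum. It uses no invariant measures, entropy or additive combinatorics.
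\end{abstract}

\maketitle

\section{Introduction}

Let $B_a$ be the set of nonnegative integers whose base $a$ digits all lie in $\{0,1\}$. Integers $a,b\ge2$ are \emph{multiplicatively independent} if $\log a/\log b\notin\QQ$.

\begin{theorem}[Yu {\cite[Theorem 1.5]{Yu1}}]\label{main}
Let $a,b,c\ge3$ be pairwise multiplicatively independent integers with
\[
\frac{\log2}{\log a}+\frac{\log2}{\log b}+\frac{\log2}{\log c}<1 .
\]
For every $\varepsilon>0$, the number of $(x,y,z)\in B_a\times B_b\times B_c$ with $x+y=z\le N$ is $O(N^\varepsilon)$.
\end{theorem}

Throughout, $|\cdot|$ is the maximum norm, and $\cN(X,r)$ is the least number of sets of diameter at most $r$ that cover $X$. We write $f\ll g$ for $f=O(g)$. Our argument works for any number of bases and proves the following.

\begin{theorem}\label{slice}
Let $d\ge2$ and let $a_1,\dots,a_d\ge2$ be pairwise multiplicatively independent integers. Let $A=A_1\times\dots\times A_d\subset\RR^d$, where $A_i+\ZZ=A_i$ and $a_iA_i\subset A_i$. Suppose that, for some $0\le s<1$,
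\[
\cN(A\cap[0,1]^d,r)\ll r^{-s}\qquad(0<r\le1).
\]
Fix $K\ge1$ and $\varepsilon>0$. Then every $r$-separated subset of $\{x\in A\cap[0,1]^d:u\cdot x=\tau\}$ has $O(r^{-\varepsilon})$ points, uniformly in $0<r\le1$, in $\tau\in\RR$, and in $u\in\RR^d$ with $1\le|u_i|\le K$ for all $i$.
\end{theorem}

Closed $\times a$-invariant sets have equal Hausdorff and box dimensions \cite[Proposition III.1]{F67}. So the case $d=3$ also contains Yu's slicing theorem \cite[Theorem 2.1]{Yu1}.

\begin{proof}[Theorem \ref{slice} implies Theorem \ref{main}]
Let $(a_1,a_2,a_3)=(a,b,c)$, $K=\max_i a_i$, and
\[
A_i=\ZZ+\Big\{\sum_{j\ge1}e_ja_i^{-j}:e_j\in\{0,1\}\Big\}.
\]
The set $A_i\cap[0,1]$ is covered by $2^k+1$ intervals of length $a_i^{-k}$, so the hypotheses hold with $s=\sum_i\log2/\log a_i$. Let $U_i$ be the least power of $a_i$ that is at least $N$. The solutions give points $(x/U_1,y/U_2,z/U_3)$ of $A\cap[0,1]^3$. These points are $1/(KN)$-separated and orthogonal to $u=(U_1,U_2,-U_3)/N$.
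\end{proof}

\subsection*{Previous proofs}
Theorem \ref{slice} is a version of Furstenberg's slicing conjecture \cite{F70}, which was proved for two bases by Shmerkin \cite{Sh} and Wu \cite{Wu}. We know of two earlier routes to Theorem \ref{main}.

The first is ergodic. Yu's argument \cite{Yu1}, part of which is deferred to \cite{Yu2}, follows Wu. It uses doubling measures, ergodic decomposition and Sinai's factor theorem. It also needs a separate argument in case $1,\log a/\log b,\log a/\log c$ are linearly dependent over $\QQ$. For two bases, the simplest proof we know is Austin's \cite{Au}. It bounds the Hausdorff dimension of slices using the main technical theorem of \cite{F70}, the relative Shannon--McMillan--Breiman theorem and a Marstrand slicing theorem. It does not treat three bases.

The second route, noted in \cite{Yu1}, is Shmerkin's theorem on $L^q$ dimensions \cite{Sh}, which rests on an inverse theorem from additive combinatorics. Corso and Shmerkin \cite{CS} simplified and extended this method. Their slicing theorem contains Theorem \ref{slice}, and it also covers $s\ge1$ and higher codimension. See \cite{SU} for recent non-homogeneous results.

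\subsection*{What is new}
The statements above are known; our contribution is the proof. It quotes nothing deeper than Rolle's theorem and the density of trigonometric polynomials, and it makes no case distinction about linear relations between logarithms.

The new step is an induction on moments. We count the scales at which a point sees other points of a slice, and let $P(q)$ be the growth rate of the $q$-th exponential moment of this count. For a fixed point and a random slope, the count has a small exponential moment of some order $\eta>0$. Cutting digit strings into blocks shows that, after summing over points, the worst slopes are no worse than random ones. Together these facts give $P(q+\eta)\le P(q)$. So $P$ is bounded, which forces the count to be sublinear at every point.

Several ingredients have precedents. The rotation on slopes is Furstenberg's \cite{F70}, and counting scales is Yu's idea \cite{Yu2}. Submultiplicativity over a rotation is used in \cite{NPS,Sh}. Our count of itineraries is a finite form of the zero entropy of rotations, which is central in \cite{Au}. Lemma \ref{sard} is a Sard-type estimate related to the higher-order transversality in \cite{Ho}. The iteration is similar in spirit to Tao's entropy decrement argument \cite{Tao}. No result of these papers is used.

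\section{Three elementary lemmas}

Fix $a_i$, $A$ and $s$ as in Theorem \ref{slice}. Fix an integer $R\ge2$ coprime to $a_1\cdots a_d$, and put $\alpha_i=\log R/\log a_i$. Each $\alpha_i$ is irrational. Implied constants may depend on these data.

The \emph{scale} of a nonzero vector $z$ is the integer $k$ with $R^{-k-1}<|z|\le R^{-k}$.

\begin{lemma}\label{scales}
Let $S\subset\RR^d$ be finite. Suppose that for each $x\in S$ the nonzero vectors of $S-x$ have at most $\nu$ different scales. Then $\#S\le(2R)^{d\nu}$.
\end{lemma}

\begin{proof}
Use induction on $\nu$. We may assume $\#S\ge2$, so that $\nu\ge1$. Let $\Delta$ be the diameter of $S$, and split $S$ into at most $(2R)^d$ parts of diameter at most $\Delta/(2R)$. For each $x\in S$ there is $y\in S$ with $|y-x|\ge\Delta/2$. No difference of two points in the same part has the scale of $y-x$. So each part satisfies the hypothesis with $\nu-1$.
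\end{proof}

\begin{lemma}\label{weyl}
There is $h\in\ZZ^d$, with all $h_i\ne0$, with the following property. Let $m\ge1$ be an integer, and let $F:\RR^d\to[0,\infty)$ be $\ZZ^d$-periodic and constant on each half-open cube of the grid $R^{-m}\ZZ^d$. Then
\[
\limsup_{L\to\infty}\ \sup_\theta\frac1L\sum_{j=0}^{L-1}F(\theta+jm\alpha)\le\sup_\theta\int_0^1F(\theta+th)\,dt .
\]
\end{lemma}

\begin{proof}
Since no $\alpha_i$ is rational, there is a $\QQ$-linear map $\psi:\QQ+\sum_i\QQ\alpha_i\to\QQ$ that vanishes at $1$ and at no $\alpha_i$. Rescale it so that the numbers $h_i=\psi(\alpha_i)$ are integers. If $\xi\in\ZZ^d$ and $\xi\cdot h\ne0$, then $\xi\cdot\alpha$ is irrational.

Write $\overline G(\theta)=\int_0^1G(\theta+th)\,dt$. We claim that, for every continuous periodic $G$,
\[
\frac1L\sum_{j<L}(G-\overline G)(\theta+jm\alpha)\longrightarrow0\quad\text{uniformly in }\theta .
\]
By uniform approximation it is enough to take $G(\theta)=e^{2\pi i\xi\cdot\theta}$. If $\xi\cdot h=0$, then $G=\overline G$. Otherwise $\overline G=0$, and the geometric sum is bounded independently of $L$ and $\theta$. This proves the claim, and hence the stated inequality for continuous real functions.

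Finally, choose a continuous periodic $G$ with $F\le G\le\max F$ and with $G=F$ outside the $\gamma$-neighbourhood of the grid hyperplanes. Since all $h_i\neq0$, we have $\overline G\le\overline F+2d\gamma R^m\max F$. Let $\gamma\to0$.
\end{proof}

Fix this $h$. The numbers $\lambda_i=h_i\log a_i$ are distinct; this is our only use of the pairwise independence of the bases. Put
\[
f_v(t)=\sum_{i=1}^dv_ie^{\lambda_it}\quad(v\in\RR^d),\qquad\kappa=\frac{1-s}2,\qquad\eta=\kappa^{d-1}.
\]

\begin{lemma}\label{sard}
Let $C\ge1$ and $0<\delta\le1$. Let $V\subset\{v:C^{-1}\le|v|\le C\}$ satisfy $\cN(V,r)\le Cr^{-s}$ for $\delta\le r\le1$. Then the set
\[
E=\{t\in[0,1]:|f_v(t)|<C\delta\text{ for some }v\in V\}
\]
has Lebesgue measure $O_C(\delta^\eta)$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small in terms of $C$. Put $\delta_j=\delta^{\kappa^j}$ for $0\le j<d$. Choose $V_j\subset V$ with $\#V_j\le C\delta_j^{-s}$ such that every point of $V$ is within $\delta_j$ of $V_j$.

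Let $t\in E$, with witness $v$. The Vandermonde matrix $(\lambda_i^j)$ is invertible, so $\max_{j<d}|f_v^{(j)}(t)|\gg1$. Thus the inequality $|f_v^{(j)}(t)|<C\delta_j$ holds for $j=0$ but not for all $j<d$. Choose $j\le d-2$ such that it holds for $j$ and fails for $j+1$. Take $v'\in V_j$ within $\delta_j$ of $v$. As $\delta_j/\delta_{j+1}$ is small,
\begin{equation}\label{steep}
|f_{v'}^{(j)}(t)|\ll\delta_j,\qquad|f_{v'}^{(j+1)}(t)|\gg\delta_{j+1}.
\end{equation}

A nonzero real linear combination of $d$ real exponentials has at most $d-1$ zeros: divide by one exponential, differentiate, and use Rolle's theorem inductively. So $[0,1]$ splits into at most $d$ intervals on which $f_{v'}^{(j)}$ is monotone. Hence, for fixed $j$ and $v'$, the set of $t$ satisfying \eqref{steep} has measure $O(\delta_j/\delta_{j+1})$. Summing over $j$ and $v'$, the measure of $E$ is
\[
\ll\sum_{j=0}^{d-2}\frac{\delta_j^{1-s}}{\delta_{j+1}}=\sum_{j=0}^{d-2}\delta_{j+1}\ll\delta^\eta.\qedhere
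\]
\end{proof}

\begin{remark}
Several radii $\delta_j$ are used because $f_v$ can have a double zero when $d\ge3$. A single $v$ then accounts for an interval of length at least of order $\delta^{1/2}$.
\end{remark}

\section{A slice has few scales}

Let $Q=[0,1)^d$ and $H=\{z\in\RR^d:z_1+\dots+z_d=0\}$. Integer parts $\lfloor\cdot\rfloor$ and fractional parts $\{\cdot\}$ of vectors are taken coordinatewise. For $\theta\in\RR^d$ put
\[
D^\theta=\operatorname{diag}(a_1^{\theta_1},\dots,a_d^{\theta_d}),
\]
so that $D^\alpha$ is multiplication by $R$. The set $A$ is periodic, and $D^pA\subset A$ for $p\in\ZZ_{\ge0}^d$. Therefore
\begin{equation}\label{zoom}
D^\theta(A-x)\subset D^{\{\theta\}}\big(A-\{D^{\lfloor\theta\rfloor}x\}\big)\qquad(x\in\RR^d,\ \theta\in[0,\infty)^d).
\end{equation}
For such $x$ and $\theta$, define
\[
\nu_n(x,\theta)=\#\{0\le k<n:\ H\cap D^\theta(A-x)\text{ contains a vector of scale }k\}.
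\]
Let $\nu_n^*$ be the maximum of $\nu_n(x,\theta)$. By \eqref{zoom}, it is attained with $x,\theta\in Q$.

\begin{proposition}\label{few}
We have $\nu_n^*=o(n)$.
\end{proposition}

\begin{proof}
An \emph{$m$-box} is a subset of $Q$ obtained by prescribing, for each $i$, the first $\lceil m\alpha_i\rceil$ base $a_i$ digits of the $i$-th coordinate. The $m$-boxes are half-open and partition $Q$. They have diameter at most $R^{-m}$, and there are $O(R^{dm})$ of them. For an $m$-box $w$ and $\theta\in\RR^d$, put
\begin{align*}
\mu_m(w,\theta)&=\max\big\{\nu_m(x,\phi):\ x\in w,\ \phi\in Q,\ \lfloor R^m\phi\rfloor=\lfloor R^m\{\theta\}\rfloor\big\},\\
\mu_m(w)&=\max_\theta\mu_m(w,\theta)=\max_{x\in w,\ \phi\in Q}\nu_m(x,\phi).
\end{align*}
For $q\ge0$, define
\[
Z_m(q)=\sum_{m\text{-boxes }w}R^{q\mu_m(w)},\qquad P(q)=\limsup_{m\to\infty}\frac{\log_RZ_m(q)}m .
\]
Then $0\le P(q)\le d+q$. Also $Z_m(q)$ is nondecreasing in $m$, because the partitions refine one another and $\nu_m\le\nu_{m+1}$.

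\medskip
\noindent\textbf{Step 1: one box and a random slope.} We show that, uniformly in $m\ge1$, $w$ and $\theta$,
\begin{equation}\label{one}
\int_0^1R^{\eta\mu_m(w,\theta+th)}\,dt\ll m .
\end{equation}

For $0\le k<m$, let $V_k$ be the set of vectors $v=R^k(y-x)$ with $y\in A$, $x\in w$ and $(R\max_i a_i)^{-1}\le|v|\le1$. Fix $x_0\in w$. Every point of $V_k$ is within $R^{k-m}$ of $R^k(A-x_0)$. By \eqref{zoom}, the latter set lies in a translate of $D^{\{k\alpha\}}A$. So periodicity and the covering hypothesis on $A$ give
\[
\cN(V_k,r)\ll r^{-s}\qquad(R^{k-m}\le r\le1).
\]

The values of $t$ with $\mu_m(w,\theta+th)=0$ contribute at most $1$ to \eqref{one}. For any other $t$, take $x,\phi$ attaining the maximum that defines $\mu_m(w,\theta+th)$. Let $k$ be the least integer counted by $\nu_m(x,\phi)$. Then
\[
\mu_m(w,\theta+th)\le m-k,
\]
and some vector $D^\phi(y-x)\in H$ with $y\in A$ has scale $k$. Thus $v=R^k(y-x)$ lies in $V_k$, and $\sum_iv_ia_i^{\phi_i}=0$. Put $p=\lfloor\theta+th\rfloor$. Since $|\phi-(\theta+th-p)|\le R^{-m}$,
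\[
|f_{D^{\theta-p}v}(t)|=\Big|\sum_iv_ia_i^{\theta_i+th_i-p_i}\Big|\ll R^{-m}\le R^{k-m}.
\]
We have $|\theta-p|\le|h|+1$. So there are $O(1)$ possible $p$, and $D^{\theta-p}$ and its inverse are bounded. Apply Lemma \ref{sard} to each set $D^{\theta-p}V_k$, with $\delta=R^{k-m}$. The values of $t$ that lead to a given $k$ lie in a set of measure $O(R^{-\eta(m-k)})$, so they contribute $O(1)$ to the integral. Summing over $k$ proves \eqref{one}.

\medskip
\noindent\textbf{Step 2: from random slopes to the worst slopes.} Fix $m\ge1$ and $q\ge0$. We show that
\begin{equation}\label{two}
R^{mP(q)}\le\sup_\theta\int_0^1F(\theta+th)\,dt,\qquad\text{where }F(\theta)=\sum_{m\text{-boxes }w}R^{q\mu_m(w,\theta)}.
\end{equation}

Let $n=Lm$. For each $n$-box $W$, choose $x\in W$ and $\theta\in Q$ with $\nu_n(x,\theta)=\mu_n(W)$. Put $p^{(j)}=\lfloor\theta+jm\alpha\rfloor$, and let $w_j$ be the $m$-box containing $\{D^{p^{(j)}}x\}$. Multiplication by $R^{jm}=D^{jm\alpha}$ preserves $H$ and turns scale $jm+k$ into scale $k$. So \eqref{zoom}, applied with $\theta+jm\alpha$, gives
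\begin{equation}\label{sub}
\mu_n(W)\le\sum_{j=0}^{L-1}\mu_m(w_j,\theta+jm\alpha).
\end{equation}
The \emph{record} of $W$ consists of the boxes $w_0,\dots,w_{L-1}$ and the \emph{itinerary}
\[
\big(\lfloor R^m(\theta+jm\alpha)\rfloor\big)_{0\le j<L}.
\]
For each $j<L$, the itinerary determines $p^{(j)}$ and the function $\mu_m(\,\cdot\,,\theta+jm\alpha)$. We need two counts.

\emph{There are at most $(LR^m+1)^d$ itineraries.} Indeed, as $\theta_i$ runs through $[0,1)$, each of the $L$ nondecreasing functions $\lfloor R^m(\theta_i+jm\alpha_i)\rfloor$ jumps at most $R^m$ times.

\emph{At most $a_1\cdots a_d$ boxes $W$ share a record.} Indeed, $w_j$ gives the $\lceil m\alpha_i\rceil$ digits of $x_i$ that follow position $p_i^{(j)}$. We have $p_i^{(0)}=0$ and $p_i^{(j+1)}-p_i^{(j)}\le\lceil m\alpha_i\rceil$. So the record gives the first $p_i^{(L)}\ge\lfloor n\alpha_i\rfloor$ digits of $x_i$. This leaves at most one digit of $W$ undetermined in each coordinate.

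Now use \eqref{sub}, and sum first over $w_0,\dots,w_{L-1}$ and then over itineraries. This gives
\[
Z_{Lm}(q)\le a_1\cdots a_d\,(LR^m+1)^d\,\sup_\theta\prod_{j=0}^{L-1}F(\theta+jm\alpha).
\]
Take $L$-th roots, bound the geometric mean by the arithmetic mean, and let $L\to\infty$. Since $Z_n(q)$ is nondecreasing in $n$, we have $\limsup_LZ_{Lm}(q)^{1/L}=R^{mP(q)}$. So Lemma \ref{weyl} gives \eqref{two}.

\medskip
\noindent\textbf{Step 3: induction on the exponent.} Apply \eqref{two} with $q+\eta$ in place of $q$. Using $\mu_m(w,\cdot)\le\mu_m(w)$ and then \eqref{one}, we get
\[
R^{mP(q+\eta)}\le\sup_\theta\sum_wR^{q\mu_m(w)}\int_0^1R^{\eta\mu_m(w,\theta+th)}\,dt\ll mZ_m(q).
\]
Take logarithms, divide by $m$, and let $m\to\infty$. This yields
\[
P(q+\eta)\le P(q)\qquad(q\ge0).
\]
Hence $P(q)\le P(0)\le d$ for $q=\eta,2\eta,3\eta,\dots$. But $R^{q\nu_n^*}\le Z_n(q)$, so $\limsup_n\nu_n^*/n\le d/q$ for all these $q$. Let $q\to\infty$.
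\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Let $S\subset A$ be $r$-separated, of diameter at most $1$, and contained in $\{x:u\cdot x=\tau\}$. Replacing some of the $A_i$ by $-A_i$ preserves the hypotheses, so we may assume that all $u_i$ are positive. Write $u_i=a_i^{\theta_i}$ with $\theta_i\ge0$. For each $x\in S$,
\[
D^\theta(S-x)\subset H\cap D^\theta(A-x).
\]
The nonzero vectors on the left have norm in $[r,K]$. Let $n$ be the least integer with $R^{-n}<r$. The scales of these vectors are less than $n$, and only $O_K(1)$ of the scales are negative. So there are at most $\nu_n^*+O_K(1)$ scales in all. Lemma \ref{scales}, applied to $D^\theta S$, and Proposition \ref{few} give
\[
\#S\le(2R)^{d(\nu_n^*+O_K(1))}\ll_{K,\varepsilon}R^{\varepsilon n}\le(R/r)^\varepsilon .
\]
This proves Theorem \ref{slice}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
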